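\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sub}{\mathsf{sub}}
\newcommand{\bind}{\mathsf{bind}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\mk}{{\bullet}}
\newcommand{\Ninf}{\mathbb{N}\cup\{\infty\}}

\title{On Jumps, Replays, and Intersection Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Parametric Jumping Abstract Machine (PaJAM) of Catozi, Dal Lago and Vanoni
interpolates between the Jumping and the Interaction Abstract Machines through a
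bound $k$ on nested backtracking. Its authors proved that the length of a run is
the number of occurrences of the ground type, up to depth $2k+1$, in a
non-idempotent intersection type derivation. We give a short, self-contained
proof of this theorem for every $k\leq\infty$. Both numbers count chains of steps
in the run of the Krivine machine: the PaJAM groups the chains by their last
element, and the derivation groups them by their first. The same count shows
that, for finite $k$, a term with $n$ weak head $\beta$-steps is evaluated in
$O(n^{2k+3})$ transitions. This improves the known bound $O(n^{6k+5})$, and the
new exponent is optimal.
\end{abstract}

\section{Introduction}

The subject of this paper is a theorem of Catozi, Dal Lago and
Vanoni~\cite{CDV26}, which reads the exact running time of a family of abstract
machines off intersection type derivations. Our contribution is an elementary
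proof of it by double counting. We first recall the machines and the existing
proof.

\subparagraph{Abstract Machines.}
The Krivine Abstract Machine (KAM)~\cite{Kri07} evaluates $\lambda$-terms by name
with three kinds of step. An application \emph{pushes} its argument on a stack, an
abstraction \emph{pops} an argument and records it in an environment, and a
variable \emph{calls} the argument recorded for it. The number of steps is at most
quadratic in the number of $\beta$-steps~\cite{AB17}.

\subparagraph{Game Machines.}
The Interaction Abstract Machine (IAM)~\cite{Mac95,DR99,ADV20} has no
environments. It finds the argument of a variable by moving a token through the
term, in a search that may involve nested backtracking. The Jumping Abstract
Machine (JAM)~\cite{DR99} replaces each backtracking phase by one jump. The
PaJAM~\cite{CDV26} backtracks up to nesting depth $k$ and jumps beyond it, so it is
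the JAM for $k=0$ and the IAM for $k=\infty$.

\subparagraph{Intersection Types and Game Machines.}
De Carvalho~\cite{dC18} showed that the rules of a non-idempotent type derivation
count the steps of the KAM. Accattoli, Dal Lago and Vanoni~\cite{ADV21} showed that
the occurrences of the ground type $\star$ count the steps of the IAM. The main
theorem of~\cite{CDV26} says that the occurrences at depth at most $2k+1$ count the
steps of the PaJAM.

Its proof introduces a second machine, which walks on the derivation. An
\emph{exhaustible state invariant}, stated for a generalization of that machine,
is used to rebuild PaJAM states from typed ones and to prove a bisimulation. Two
further arguments determine the depths of the visited and the skipped
occurrences. The proof also relies on the correctness of the PaJAM, adapted
from~\cite{ADV21}, and on the theorem of~\cite{ADV21} that the IAM visits every
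occurrence of $\star$.

\subparagraph{Contributions.}
We use none of these ingredients, and no other external result. For two steps of
the KAM run, write $i\prec j$ if step $j$ calls an argument that is on the stack at
time $i$. We prove that
\[
\text{length of the PaJAM run}
\;=\;\#\{\,j_0\prec\dots\prec j_r \mid r\leq 2k+1\,\}
\;=\;\text{weight of the derivation}.
\]
\begin{itemize}
\item The first equality (Sect.~\ref{sect:runtime}) comes from one observation. To
perform a call, the PaJAM \emph{replays backwards} the steps during which the
called argument was on the stack. The correctness of the machine is a by-product.
\item The second (Sect.~\ref{sect:types}) comes from subject reduction for the KAM.
The type at time $i$ lists the types of the later calls to the arguments on the
stack.
\item Counting chains (Sect.~\ref{sect:complexity}) gives the bound $O(n^{2k+3})$
and a family of terms attaining it. This confirms the expectation
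of~\cite{CDV26} that $O(n^{6k+5})$ is not tight.
\end{itemize}

\subparagraph{Origins of the Ideas.}
That the path from a variable to its argument retraces in reverse the path of the
redex is the idea behind Asperti and Laneve's reading of L\'evy's labels as
paths~\cite{AL95}. Danos and Regnier derive jumps from a related symmetry of
paths~\cite{DR99}. Running the KAM on logged positions is borrowed from the Hopping
Abstract Machine of~\cite{ADV21}. Reversing IAM runs and changing the unread part
of the tape are standard techniques~\cite{ADV20,ADV21}, and Dal Lago and
Vanoni~\cite{DV23} prove a variant of the IAM correct by relating it directly to
the KAM. Lemma~\ref{l:kam} is standard, and Lemma~\ref{l:sr} is a version of de
Carvalho's argument~\cite{dC18}. What we add is the relation $\prec$, the exact
cost of a replay for each $k$, and the double count.

\section{The Closed Call-by-Name $\lambda$-Calculus}

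Terms are given by $u,v::=x\mid\lambda x.v\mid vu$, and weak head reduction by
\[
(\lambda x.v)\,u\,u_1\cdots u_m\ \to_{wh}\ v\{x\leftarrow u\}\,u_1\cdots u_m
\qquad(m\geq0).
\]
A closed term is normal exactly when it is an abstraction. Throughout, $t$ is a
fixed closed term whose binders have pairwise distinct names. The parameters $k$
and $h$ range over $\Ninf$, with $\infty\pm1=2\cdot\infty=\infty$.

\section{The Parametric JAM}

We recall the machine of~\cite{CDV26}, in a more compact notation.

\subparagraph{Positions.}
A \emph{(logged) position} is a word $p$ describing a path from the root of $t$ to
a subterm $\sub(p)$. Positions are generated as follows, where $l$ always ranges
over positions whose subterm is a variable.
\begin{itemize}
\item The empty word $\epsilon$ is a position, and $\sub(\epsilon)=t$.
\item If $\sub(p)=\lambda x.v$, then $p\,\mathsf b$ is a position with subterm $v$.
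\item If $\sub(p)=vu$, then $p\,\mathsf f$ is a position with subterm $v$, and each
$p\langle l\rangle$ is a position with subterm $u$. Here $\langle l\rangle$ counts
as one letter.
\end{itemize}
This is the triple (subterm, context, log) of~\cite{CDV26}: the path gives the
context, and the letters $\langle l\rangle$, read from right to left, give the log.
A proper prefix of $p$ \emph{binds} $x$ if its subterm has the form $\lambda x.v$.
Each free variable of $\sub(p)$ is bound by exactly one prefix. We write $\bind(l)$
for the prefix of $l$ that binds the variable $\sub(l)$.

\subparagraph{States and Transitions.}
A \emph{tape} $T$ is a list of markers $\mk$ and positions $l$. A state
$(p,T,d,k)$ consists of a position, a tape, a direction $d\in\{\dn,\up\}$ and a
backtracking depth. The transitions are in Fig.~\ref{fig:pajam}, and they are
deterministic. The \emph{initial} state is $q^k_t=(\epsilon,\epsilon,\dn,k)$. A
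state $(p,\epsilon,\dn,k)$ is \emph{final} if $\sub(p)$ is an abstraction, in which
case no transition applies. A run from $q^k_t$ to a final state is \emph{complete}.

\begin{figure}[t]
\[
\begin{array}{rcl@{\qquad}rcl}
(p,T,\dn,k)&\to_{\bullet1}&(p\,\mathsf f,\mk T,\dn,k)&
(p\,\mathsf f,\mk T,\up,k)&\to_{\bullet3}&(p,T,\up,k)\\[2pt]
(p,\mk T,\dn,k)&\to_{\bullet2}&(p\,\mathsf b,T,\dn,k)&
(p\,\mathsf b,T,\up,k)&\to_{\bullet4}&(p,\mk T,\up,k)\\[2pt]
(l,T,\dn,k)&\to_{\mathsf{var}}&(\bind(l),lT,\up,k)&
(\bind(l),lT,\dn,k)&\to_{\mathsf{bt2}}&(l,T,\up,k+1)\\[2pt]
(p\,\mathsf f,lT,\up,k)&\to_{\mathsf{arg}}&(p\langle l\rangle,T,\dn,k)&
(p\langle l\rangle,T,\up,k+1)&\to_{\mathsf{bt1}}&(p\,\mathsf f,lT,\dn,k)\\[2pt]
&&&(p\langle l\rangle,T,\up,0)&\to_{\mathsf{jmp}}&(l,T,\up,0)
\end{array}
\]
\caption{The PaJAM. A rule applies only if the words in it are positions.}
\label{fig:pajam}
\end{figure}

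\begin{remark}
In~\cite{CDV26}, transition $\mathsf{bt2}$ reads only the part of $l$ below the
binder and takes the rest from the current position. This agrees with
Fig.~\ref{fig:pajam} when the current position is $\bind(l)$. We shall construct
the entire run from $q_t^k$ using only this case, so by determinism the two
formulations have the same run.
\end{remark}

\section{The Timed KAM}

We run the KAM on positions, and we name each argument by the time at which it is
pushed.

\subparagraph{States and Steps.}
The state at time $j$ is $s_j=(p_j,e_j,\sigma_j)$. Here $p_j$ is a position, the
environment $e_j$ is a finite map from variables to names, and $\sigma_j$ is a
stack of names. Put $t_j=\sub(p_j)$ and $s_0=(\epsilon,\emptyset,\epsilon)$. Step
$j$ leads from $s_j$ to $s_{j+1}$ and is of one of three kinds:
\[
\begin{array}{lll}
\text{\emph{push} of }j: & t_j=v\,u_j, & s_{j+1}=(p_j\,\mathsf f,\ e_j,\ j\cdot\sigma_j);\\[2pt]
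\text{\emph{pop} of }a: & t_j=\lambda x.v\text{ and }\sigma_j=a\cdot\sigma, &
 s_{j+1}=(p_j\,\mathsf b,\ e_j[x\mapsto a],\ \sigma);\\[2pt]
\text{\emph{call} of }a: & t_j=x\text{ and }e_j(x)=a, &
 s_{j+1}=(p_a\langle p_j\rangle,\ e_a,\ \sigma_j).
\end{array}
\]
Thus a \emph{name} is the time $a$ of a push, and it stands for the argument $u_a$
of $t_a$ in the environment $e_a$. Each name is pushed once, and so popped at most
once. Let $N\in\Ninf$ be the number of steps of the run.

\begin{lemma}[Environment Invariant]\label{l:env}
The domain of $e_j$ consists of the variables bound by prefixes of $p_j$. If
$e_j(x)=a$, then $a$ is popped at a step $b<j$, and $p_b$ is the prefix of $p_j$
that binds $x$.
\end{lemma}
\begin{proof}
By induction on time, the case of $s_0$ being trivial. After a push or a call,
$p_{j+1}$ extends by one letter the position $p_i$ of an application, with
$i\leq j$, and $e_{j+1}=e_i$. So neither the binding prefixes nor the environment
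differ from those at time $i$. A pop adds the binding prefix $p_j$ and the
corresponding entry.
\end{proof}

In particular, the names in $e_j$ are smaller than $j$, and a name is called only
after it has been popped. Moreover, the run stops only at an abstraction with an
empty stack.

\begin{lemma}[KAM Correctness]\label{l:kam}
$N$ is finite if and only if $t$ has a $\to_{wh}$-normal form. If that form is
reached in $n$ steps, then the run has $n$ pops and $n$ pushes.
\end{lemma}
\begin{proof}
Let $v[e]$ be $v$ with each free variable $x$ replaced by $\overline{e(x)}$, where
$\overline a=u_a[e_a]$ is defined by induction on $a$. Decode a state $s_j$ with
stack $a_1\cdots a_m$ as $t_j[e_j]\,\overline{a_1}\cdots\overline{a_m}$. The state
$s_0$ decodes to $t$, and a last state decodes to an abstraction. Pushes and calls
preserve the decoding, while a pop performs one $\to_{wh}$ step on it. Pushes and
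calls cannot go on forever without a pop, since they decrease lexicographically
the pair (largest name in $e_j$, size of $t_j$), with $\max\emptyset=-1$. Finally,
the last stack is empty, so there are as many pushes as pops.
\end{proof}

\begin{definition}[Chains]
For steps $i,j<N$, write $i\prec j$ if $j$ calls a name that belongs to $\sigma_i$.
An \emph{$h$-chain} is a finite sequence of steps $j_0\prec\dots\prec j_r$ with
$0\leq r\leq h$. Let $c_h(j)$ be the number of $h$-chains that end at $j$, and let
$C_h=\sum_{j<N}c_h(j)$.
\end{definition}

Suppose that $j$ calls $a$ and that $a$ is popped at step $b$. Then $b<j$, and
$i\prec j$ holds exactly for $a<i\leq b$. In particular $i\prec j$ implies $i<j$.
Pushes and pops have no $\prec$-predecessor. Hence $c_h(j)=1$ if $h=0$ or if $j$ is
not a call. For a call $j$ as above and $h\geq1$,
\begin{equation}\label{eq:rec}
c_h(j)\;=\;1+\sum_{a<i\leq b}c_{h-1}(i)\;=\;2+\sum_{a<i<b}c_{h-1}(i).
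\end{equation}

\subparagraph{An Example.}
The run on $t=(\lambda x.xx)(\lambda y.y)$ is
\[
\begin{array}{c|cccccccc}
j&0&1&2&3&4&5&6&7\\\hline
t_j&t&\lambda x.xx&xx&x&\lambda y.y&y&x&\lambda y.y\\
\sigma_j&\epsilon&0&\epsilon&2&2&\epsilon&\epsilon&\epsilon\\
\text{step}&\text{push }0&\text{pop }0&\text{push }2&\text{call }0&
\text{pop }2&\text{call }2&\text{call }0&
\end{array}
\]
There are seven steps, four links $1\prec3$, $1\prec6$, $3\prec5$, $4\prec5$, and
one longer chain $1\prec3\prec5$. So $C_1=11$ and $C_3=12$. These are the lengths
of the PaJAM runs with $k=0$ and $k=1$ worked out in~\cite{CDV26}.

\section{Measuring the PaJAM Runtime via Chains}\label{sect:runtime}

The PaJAM can perform each KAM step forwards, in direction $\dn$, and backwards, in
direction $\up$. We prove the two claims together, since each one uses the other.

\begin{proposition}[Replay]\label{p:replay}
Let $j<N$ and $k\in\Ninf$. Let $T,T'$ be tapes such that $T'=\mk T$ if $j$ is a
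push, $T=\mk T'$ if $j$ is a pop, and $T'=T$ if $j$ is a call. Then
\begin{align}
(p_j,T,\dn,k)&\ \to^{c_{2k+1}(j)}\ (p_{j+1},T',\dn,k),\tag{F}\\
(p_{j+1},T',\up,k)&\ \to^{c_{2k}(j)}\ (p_j,T,\up,k).\tag{B}
\end{align}
\end{proposition}
\begin{proof}
By strong induction on $j$, for all $k$ and all tapes. For a push, (F) and (B) are
the single transitions $\bullet1$ and $\bullet3$. For a pop, they are $\bullet2$
and $\bullet4$.

Let $j$ be a call of $a$, let $b<j$ be the step that pops $a$, and put $l=p_j$. We
have
\[
\bind(l)=p_b,\qquad p_{a+1}=p_a\,\mathsf f,\qquad p_{j+1}=p_a\langle l\rangle,
\]
the first by Lemma~\ref{l:env}. For $a<i\leq b$, let $m_i$ be the number of names
above $a$ in $\sigma_i$, so that $m_{a+1}=m_b=0$. For $a<i<b$, the induction
hypothesis applies to step $i$ with the tapes $\mk^{m_i}lT$ and $\mk^{m_{i+1}}lT$.
Put $D_h=\sum_{a<i<b}c_h(i)$.

Concatenating the runs (B) for $i=b-1,\dots,a+1$ gives the middle part of
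\[
(l,T,\dn,k)\to_{\mathsf{var}}(p_b,lT,\up,k)
\to^{D_{2k}}(p_a\,\mathsf f,lT,\up,k)
\to_{\mathsf{arg}}(p_a\langle l\rangle,T,\dn,k).
\]
By~\eqref{eq:rec} this run has length $2+D_{2k}=c_{2k+1}(j)$, which proves (F).

If $k=0$, then (B) is one $\mathsf{jmp}$ transition, and $c_0(j)=1$. If $k>0$,
concatenating the runs (F) at depth $k-1$ for $i=a+1,\dots,b-1$ gives the middle
part of
\[
(p_a\langle l\rangle,T,\up,k)\to_{\mathsf{bt1}}(p_a\,\mathsf f,lT,\dn,k-1)
\to^{D_{2k-1}}(p_b,lT,\dn,k-1)
\to_{\mathsf{bt2}}(l,T,\up,k).
\]
By~\eqref{eq:rec} this run has length $2+D_{2k-1}=c_{2k}(j)$, which proves (B).
\end{proof}

\begin{corollary}[PaJAM Time via Chains]\label{c:time}
If $N$ is finite, then the PaJAM has a complete run from $q^k_t$, of length
$C_{2k+1}$. Otherwise its run from $q^k_t$ is infinite.
\end{corollary}
\begin{proof}
Concatenate the runs (F), each of which is non-empty, through the states
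$(p_j,\mk^{|\sigma_j|},\dn,k)$. The state for $j=0$ is $q^k_t$. If $N$ is finite,
the state for $j=N$ is final.
\end{proof}

With Lemma~\ref{l:kam}, this also shows that the PaJAM terminates exactly when $t$
normalizes.

\section{Measuring Chains via Sequence Types}\label{sect:types}

\subparagraph{Sequence Types.}
Types and sequences are given by $A,B::=\star\mid S\to A$ and
$S::=[A_1,\dots,A_m]$ with $m\geq0$. A type context $\Gamma$ assigns a sequence to
each variable, almost always the empty one, and $\uplus$ is pointwise
concatenation. The rules, from~\cite{ADV21,CDV26}, are
\begin{gather*}
\frac{}{x:[A]\vdash x:A}\ \text{T-var}\qquad
\frac{\Gamma,x:S\vdash v:A}{\Gamma\vdash\lambda x.v:S\to A}\ \text{T-}\lambda\qquad
\frac{}{\vdash\lambda x.v:\star}\ \text{T-}\lambda_\star\\[6pt]
\frac{\Gamma\vdash v:[B_1,\dots,B_m]\to A\qquad(\Delta_i\vdash u:B_i)_{1\leq i\leq m}}
{\Gamma\uplus\Delta_1\uplus\dots\uplus\Delta_m\vdash vu:A}\ \text{T-@}
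\end{gather*}
Only the free variables of the subject can receive non-empty sequences. The
\emph{type} of a rule occurrence, or of a derivation, is the type to the right of
$\vdash$ in its conclusion.

Let $\|A\|_h$ be the number of occurrences of $\star$ in $A$ that lie inside at
most $h$ nested sequences. That is, $\|A\|_0=1$, and for $h\geq1$
\begin{equation}\label{eq:norm}
\|S_1\to\dots\to S_m\to\star\|_h\;=\;1+\sum_{r=1}^m\ \sum_{B\in S_r}\|B\|_{h-1},
\end{equation}
where entries are counted with multiplicity. The \emph{weight} $\mathbf W^h(\pi)$
of a derivation $\pi$ is the sum of $\|A\|_h$ over the types $A$ of all its rule
occurrences other than T-$\lambda_\star$. This is
$\mathbf W^h_{\mathrm{PaJAM}}(\pi)$ of~\cite{CDV26}.

\subparagraph{Typing the KAM.}
The KAM takes a derivation apart, one rule at each step. The next definition
describes the pieces that remain at time $j$.

\begin{definition}[Typings]
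A \emph{typing} of $s_j$ consists of an \emph{active} derivation with subject
$t_j$, paired with $e_j$, and, for each name $a<j$, a finite multiset $P_a$ of
derivations with subject $u_a$, paired with $e_a$. If one of these derivations has
final context $\Gamma$ and is paired with $e$, then each entry $B$ of each
$\Gamma(x)$ is called a \emph{request} of type $B$ to the name $e(x)$. Writing
$M_a$ for the multiset of the types of the members of $P_a$, we require:
\begin{enumerate}
\item[(T1)] if $\sigma_j=a_1\cdots a_m$, then the active derivation has a type
$S_1\to\dots\to S_m\to\star$ in which each $S_r$ is an ordering of $M_{a_r}$;
\item[(T2)] for each name $a<j$ outside $\sigma_j$, the types of the requests to
$a$ form the multiset $M_a$.
\end{enumerate}
\end{definition}

\begin{lemma}[Subject Reduction and Expansion]\label{l:sr}
Let $j<N$. In a typing of $s_j$, the last rule of the active derivation is not
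T-$\lambda_\star$. Deleting it yields a typing of $s_{j+1}$, as follows.
\begin{itemize}
\item Push: the left premise becomes active, and the right premises form $P_j$.
\item Pop: the premise becomes active.
\item Call of $a$: a member of $P_a$ with the type of the deleted rule leaves $P_a$
and becomes active.
\end{itemize}
Conversely, if $s_{j+1}$ has a typing, then so does $s_j$.
\end{lemma}
\begin{proof}
\emph{Push.} The rule is T-@. Its premises are all paired with $e_j=e_{j+1}$, and
their contexts add up to that of the conclusion. So the requests do not change and
(T2) is preserved, the new name $j$ being on the stack. The active type changes
from $A$ to $S\to A$ with $S$ an ordering of $M_j$, as (T1) demands. Conversely, by
(T1) the active type at time $j+1$ is such an $S\to A$. List $P_j$ in the order
given by $S$ and apply T-@.

\emph{Pop of $a$}, with $t_j=\lambda x.v$. By (T1) the active type is an arrow
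$S\to A$, so the rule is T-$\lambda$, with a premise $\Gamma,x:S\vdash v:A$. By
Lemma~\ref{l:env}, $a$ occurs in no $e_i$ with $i\leq j$. Hence the requests to $a$
at time $j+1$ are exactly the entries of $S$, and the other requests do not change.
The condition on $a$ in (T1) at time $j$ and the condition on $a$ in (T2) at time
$j+1$ therefore say the same thing, namely that $S$ is an ordering of $M_a$. The
remaining conditions at the two times coincide. For the converse, apply
T-$\lambda$ and use the same equivalence.

\emph{Call of $a$}, with $t_j=x$. The active derivation is an axiom
$x:[A]\vdash x:A$, whose only request is one of type $A$ to $a$. Since
$a\notin\sigma_j$, by (T2) some member of $P_a$ has type $A$. It has subject
$u_a=t_{j+1}$ and is paired with $e_a=e_{j+1}$. Making it active removes one $A$
from $M_a$ and one from the requests to $a$. The active type and all other requests
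stay the same, so (T1) and (T2) are preserved. Conversely, move the active
derivation into $P_a$ and make the axiom of the same type active.
\end{proof}

\begin{proposition}[Weights via Chains]\label{p:weight}
The judgment $\vdash t:\star$ is derivable if and only if $N$ is finite. Every
derivation $\pi$ of it satisfies $\mathbf W^h(\pi)=C_h$ for all $h\in\Ninf$.
\end{proposition}
\begin{proof}
The typings of $s_0$ are exactly the derivations of $\vdash t:\star$. If $N$ is
finite, then $s_N$ is typed by T-$\lambda_\star$ with all $P_a$ empty, and
Lemma~\ref{l:sr} carries typability back to $s_0$.

Now take any derivation $\pi$ of $\vdash t:\star$ and apply Lemma~\ref{l:sr}
forwards. Each step deletes a rule of $\pi$, so $N$ is finite. At time $N$ the
stack is empty and the active derivation gives type $\star$ to an abstraction. It
is therefore T-$\lambda_\star$, and it makes no request. All $P_a$ are then empty.
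Indeed, if $a$ were the largest name with $P_a\neq\emptyset$, then by (T2) a member
of some $P_{a'}$ would make a request to $a$. So $a$ would occur in $e_{a'}$,
giving $a<a'$, a contradiction. The deleted rules are thus exactly the rules of
$\pi$ other than T-$\lambda_\star$. Writing $A_i$ for the active type at time $i$,
we obtain
\[
\mathbf W^h(\pi)=\sum_{i<N}\|A_i\|_h .
\]
The multiset $P_a$ is created at step $a$ and is empty at the end. In between it
changes only at the calls $j$ of $a$, each of which removes a member of type $A_j$,
and these calls come after the pop of $a$. So, while $a$ is on the stack, $M_a$ is
the multiset of the $A_j$ such that $j$ calls $a$. By (T1) and~\eqref{eq:norm},
\[
\|A_i\|_0=1,\qquad
\|A_i\|_h=1+\sum_{j\,:\,i\prec j}\|A_j\|_{h-1}\quad(h\geq1).
\]
By downward induction on $i$, it follows that $\|A_i\|_h$ is the number of
$h$-chains that \emph{start} at $i$. Summing over $i$ gives $C_h$.
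\end{proof}

In the example, $A_1=[\,[\star]\to\star,\ \star\,]\to\star$. Its four occurrences
of $\star$ account for the chains $1$, $\ 1\prec3$, $\ 1\prec6$ and
$1\prec3\prec5$. The main theorem of~\cite{CDV26} now follows.

\begin{theorem}[PaJAM Time via Weighted Derivations]\label{t:main}
For every closed term $t$, every $k\in\Ninf$ and every $m\in\mathbb N$, the PaJAM
has a complete run of length $m$ from $q^k_t$ if and only if $\vdash t:\star$ has a
derivation $\pi$ with $\mathbf W^{2k+1}(\pi)=m$.
\end{theorem}
\begin{proof}
By Corollary~\ref{c:time} and Proposition~\ref{p:weight}, each side is equivalent
to the statement that $N$ is finite and $C_{2k+1}=m$.
\end{proof}

\section{Complexity of the Parametric JAM}\label{sect:complexity}

It remains to estimate the number of chains in terms of the number of
$\beta$-steps.

\begin{theorem}[Polynomial Overhead]\label{t:upper}
Let $t\to_{wh}^n\lambda x.u$. For every finite $h$ and every derivation $\pi$ of
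$\vdash t:\star$,
\[
\mathbf W^h(\pi)=C_h\leq 2n(n+1)(2n+1)^h .
\]
Hence, for each finite $k$, the complete run from $q_t^k$ has length
$O(n^{2k+3})$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:kam} there are $n$ pushes and $n$ pops. Call a maximal interval of
consecutive calls a \emph{block}. Step $0$ is not a call, so each block directly
follows a push or a pop, and there are at most $2n$ blocks.

If steps $j$ and $j+1$ call $a$ and $a'$, then $a'$ occurs in $e_{j+1}=e_a$. By
Lemma~\ref{l:env}, $a'$ was popped before $a$ was pushed. By transitivity, the
names called in one block are distinct, and no two of them are ever on the stack
together. The first fact bounds the length of a block by $n$, so $N\leq2n+2n^2$.
The second shows that a step $i$ has at most one $\prec$-successor in each block,
and so at most $2n$ in all. Therefore
\[
C_h\leq N\sum_{r=0}^h(2n)^r\leq2n(n+1)(2n+1)^h.
\]
We conclude by Proposition~\ref{p:weight} and Corollary~\ref{c:time}.
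\end{proof}

\begin{proposition}[Tightness]
For each $m\geq1$ there is a closed term that normalizes in $2m$ steps and
satisfies $C_h\geq m\binom{m}{h+1}$ for all finite $h$. So the exponent $2k+3$
cannot be lowered for any finite $k$.
\end{proposition}
\begin{proof}
Let $v_m=x_mx_m\cdots x_m$, with $m+1$ occurrences of $x_m$, and let
$v_i=(\lambda x_{i+1}.v_{i+1})\,x_i$ for $1\leq i<m$. Take
$t=(\lambda x_1.v_1)\,I$ with $I=\lambda y.y$. It reduces in $m$ steps to
$II\cdots I$, and in $m$ more steps to $I$.

The KAM first binds $x_1,\dots,x_m$ and builds a stack $a_1\cdots a_m$ of names for
occurrences of $x_m$. It then goes through $m$ rounds. Round $r$ starts at an
occurrence of $x_m$ with stack $a_r\cdots a_m$. It makes $m$ calls to reach $I$,
pops $a_r$, and calls $a_r$ at a step $j_r$ whose stack is $a_{r+1}\cdots a_m$.
Choose $1\leq r_0<\dots<r_h\leq m$, and let $i$ be any of the first $m$ steps of
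round $r_0$. Then $i\prec j_{r_1}\prec\dots\prec j_{r_h}$ is an $h$-chain, and
different choices give different chains.
\end{proof}

\section{Conclusion}

The running time of the PaJAM and the weight of a sequence type derivation are two
ways of counting the chains of one KAM run. This view explains the threshold
$2k+1$. Each link of a chain is one reversal of direction in a replay, and a level
of backtracking is spent only at every second reversal. It also determines the
worst case, which is $\Theta(n^{2k+3})$ transitions for each finite $k$, and in
particular $\Theta(n^3)$ for the JAM.

We have counted transitions only. The space consumption of the PaJAM, raised
in~\cite{CDV26}, depends on how positions are represented and shared, and we do not
address it here.

\end{document}
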